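# A transfer argument for modular induction series on the nilpotent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Henderson, Juteau and Riche proved that, in rather good characteristic $\ell$, the induction series of the modular generalized Springer correspondence refine Lusztig's series. We give a short proof that uses neither the classification of modular cuspidal pairs nor any count of the members of a series. The main step is a transfer map, whose degree is made prime to $\ell$ by counting elements of order $\ell$. The same step proves Mautner's cleanness conjecture.

## 1. The theorem and previous work

Let $G$ be a connected complex reductive group with nilpotent cone $\mathcal N_G\subset\mathfrak g$. Throughout, $\ell$ is a *rather good* prime: it is good for $G$ and does not divide $|Z(G)/Z(G)^\circ|$. It is then rather good for every Levi subgroup $M$, because $Z(G)\to Z(M)/Z(M)^\circ$ is onto.

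As in [AHJR], fix an $\ell$-modular system $(\mathbb K,\mathbb O,\Bbbk)$ such that $\mathbb K$ and $\Bbbk$ split the component groups of nilpotent centralizers in all Levi subgroups. For $\Lambda=\mathbb K$ or $\Bbbk$, let $\mathcal P_G(\Lambda)$ be the category of $G$-equivariant perverse $\Lambda$-sheaves on $\mathcal N_G$. Write $I_L^G$ for parabolic induction, suppressing the parabolic.

A simple object is *cuspidal* if it is not a quotient of an object induced from a proper Levi subgroup. A *cuspidal datum* $(L,C)$ consists of a Levi subgroup $L$ and a cuspidal $C\in\mathcal P_L(\Lambda)$. Its *series* is the set of simple quotients of $I_L^GC$. This set does not depend on the parabolic [II, §2.2], and every simple object lies in some series [I, Corollary 2.7].

The component groups above have order prime to $\ell$. Reduction of local systems therefore gives a bijection
$$\theta:\ \mathrm{IC}(\mathcal O,\mathcal E_{\mathbb K})\longmapsto \mathrm{IC}(\mathcal O,\mathcal E_{\Bbbk})$$
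between the simple objects of $\mathcal P_G(\mathbb K)$ and those of $\mathcal P_G(\Bbbk)$. The series over $\Bbbk$ are called *$\ell$-series*. The images under $\theta$ of the series over $\mathbb K$ are called *$0$-series*. Write $dA$ for the modular reduction of $A\in\mathcal P_G(\mathbb K)$. If $A$ is simple, then $\theta A$ is a constituent of $dA$.

**Theorem 1.** *Every $0$-series is a union of $\ell$-series.*

*More precisely, let $(M,C)$ be a cuspidal datum over $\Bbbk$, and let $(L,D)$ be the cuspidal datum of $M$ over $\mathbb K$ whose series contains $\theta^{-1}C$. If $A\in\mathcal P_G(\mathbb K)$ is simple and some constituent of $dA$ lies in the series of $(M,C)$, then $A$ lies in the series of $(L,D)$.*

The first assertion follows from the second, applied to the constituent $\theta A$.

**Previous work.** The first assertion is the main theorem of [AHJR] (Theorem 1.1 there). I know of no other proof. That proof uses the modular generalized Springer correspondence and the case-by-case classification of modular cuspidal pairs from [I, II, III]. It introduces an order on cuspidal data and computes it type by type. For symplectic and spin groups it then counts the members of each series, with the details omitted for spin groups.

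The same paper proves Mautner's cleanness conjecture when $\ell$ does not divide the order of the Weyl group, and in types $A$, $B_4$, $C_3$, $D_5$ and the exceptional types. Assuming the conjecture, it decomposes the equivariant derived category according to $0$-series. Achar and Chatterjee [AC] record the conjecture as open for general classical groups.

**What is new.** The proof in §§3–4 needs no modular classification, no parametrization of series by representations of relative Weyl groups, and no order on cuspidal data. It uses no result of [AHJR]. Its only classification input is the pair of characteristic-zero facts (S4b) below, on which the original proof also relies.

The conclusion is stronger, since it covers every constituent of $dA$ and not only $\theta A$. In §5 we recover the additional description in [AHJR, Theorem 4.2], and prove the cleanness conjecture and the decomposition for all $G$.

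**Sources of ideas.** The transfer imitates the classical fact that a modular representation of a finite group is a summand of one induced from a subgroup of index prime to $\ell$. The use of the Fourier transform follows Lusztig, Mirković [Mi] and [I]. Computing on a regular locus and then extending is standard in Springer theory; see Gunningham [Gu], who shows that induction and restriction of $D$-modules are biadjoint. That centralizers of $\ell$-elements are Levi subgroups is familiar from finite reductive groups [GH].

## 2. Standard facts

Facts (S1)–(S3) hold for every prime $\ell$.

**(S1) Induction and restriction** [I, §2.1, Lemmas 2.6 and 2.14]. Let $P$ be a parabolic subgroup with Levi factor $L$. We view equivariant complexes as complexes on the quotient stacks in the diagram
$$[\mathfrak l/L]\xleftarrow{\ q\ }[\mathfrak p/P]\xrightarrow{\ \mu\ }[\mathfrak g/G].$$
We use the perverse $t$-structures of these stacks, which absorbs all shifts. The map $\mu$ is proper. The map $q$ is smooth of relative dimension $0$, so $q^*=q^!$. Induction and its left and right adjoints are
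$$I=\mu_*q^*,\qquad {}'R=q_!\mu^*,\qquad R=q_*\mu^!.$$
These restrict to exact functors between $\mathcal P_L(\Lambda)$ and $\mathcal P_G(\Lambda)$, and induction is transitive. By adjunction, a simple object is cuspidal exactly when $R$ kills it for all $P\ne G$.

**(S2) Fourier transform** [I, §2.4]. The Fourier–Sato transform $\mathbb T$ is a $t$-exact autoequivalence of the category of conic equivariant complexes on $\mathfrak g$, and likewise on $\mathfrak l$. It commutes with $I$ and ${}'R$, and hence, by adjunction, with $R$. If a perverse sheaf is supported on $[\mathfrak l,\mathfrak l]$, its transform is constant along the centre $\mathfrak z(\mathfrak l)$.

**(S3) Reduction and central characters** ([J], [I, §2.7], [II, §5.1]). Modular reduction $d$ is a homomorphism of Grothendieck groups. It takes classes of perverse sheaves to classes of perverse sheaves and commutes with $I$ and $R$.

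The group $Z(G)$ acts functorially on equivariant complexes. On a simple object it acts by a character of $Z(G)/Z(G)^\circ$, the *central character*. The action is compatible with induction and reduction.

**(S4) Characteristic zero** (Lusztig).

* (a) The category $\mathcal P_G(\mathbb K)$ is semisimple, and non-conjugate cuspidal data have disjoint series ([L1]; see also [RR, §2.2] and [Gu]).
* (b) Over $\overline{\mathbb K}$, a group has at most one cuspidal object with a given central character. The group $\mathrm{SL}_n$ has exactly one conjugacy class of cuspidal data with a given central character [L1, Introduction and §10.3].

## 3. The transfer

For Levi subgroups $L,M$ of $G$, put
$$n(L,M)=\#\{gL\in G/L:\ M\subset gLg^{-1}\}.$$
For $x\in\mathfrak g$, let $M_x$ be the centralizer of the semisimple part of $x$. It is a Levi subgroup, and its Lie algebra is the generalized kernel of $\operatorname{ad}x$.

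Fix a parabolic subgroup with Levi decomposition $P=LU$, and consider the open sets
$$\mathfrak l^\circ=\{y\in\mathfrak l:\ \operatorname{ad}y\text{ is invertible on }\mathfrak g/\mathfrak l\},\qquad V=q^{-1}[\mathfrak l^\circ/L].$$
We need three elementary observations.

1. *The map $q:V\to[\mathfrak l^\circ/L]$ is an isomorphism.* For $y\in\mathfrak l^\circ$, $\operatorname{ad}y$ is invertible on $\mathfrak u$. By the usual induction along the central series of $U$, the action map $U\times\mathfrak l^\circ\to\mathfrak l^\circ+\mathfrak u$ is an isomorphism.

2. *The map $\mu|_V$ is étale, and its fibre over $x$ has $n(L,M_x)$ points.* By (1), this map is the quotient by $G$ of $G\times^L\mathfrak l^\circ\to\mathfrak g$, whose differential is bijective by the definition of $\mathfrak l^\circ$. Moreover, $x\in\operatorname{Ad}(g)\mathfrak l^\circ$ exactly when the generalized kernel of $\operatorname{ad}x$ lies in $\operatorname{Ad}(g)\mathfrak l$.

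3. *Every coset $y+\mathfrak z(\mathfrak l)$ in $\mathfrak l$ meets $\mathfrak l^\circ$.* Add to $y$ a large multiple of an element of $\mathfrak z(\mathfrak l)$ whose centralizer is $\mathfrak l$.

In the next two lemmas, $S\in\mathcal P_G(\Bbbk)$ is simple, $F=\mathbb TS$, and $Y=\operatorname{supp}F$. Since $F$ is simple and $G$ is connected, $Y$ is irreducible.

**Lemma 2.** *Both ${}'RF$ and $RF$ are the intermediate extension of $(\mu^*F)|_V$ from $V=[\mathfrak l^\circ/L]$. In particular, ${}'RS\cong RS$ and $\operatorname{supp}RF=\overline{Y\cap\mathfrak l^\circ}$.*

*Proof.* By (1) and (2), both complexes restrict on $\mathfrak l^\circ$ to $(\mu^*F)|_V=(\mu^!F)|_V$. By (S1) and (S2), both are Fourier transforms of objects of $\mathcal P_L(\Bbbk)$. So they are perverse, and each of their composition factors is constant along $\mathfrak z(\mathfrak l)$. By (3), no composition factor is supported outside $\mathfrak l^\circ$. ∎

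**Lemma 3 (transfer).** *Let $x\in Y$ be a point with $F_x\ne0$ at which $\dim M_x$ takes its minimum value on $Y$. If $\ell\nmid n(L,M_x)$, then $S$ is a direct summand of $IRS$.*

*Proof.* Identify ${}'RF$ with $RF$ by Lemma 2, and put $E=q^*RF$. The unit and counit for $q$ give maps
$$\mu^*F\longrightarrow q^!q_!\mu^*F=E=q^*q_*\mu^!F\longrightarrow\mu^!F,$$
both of which are the identity over $V$. By adjunction we obtain
$$F\xrightarrow{\ a\ }\mu_*E=IRF\xrightarrow{\ b\ }F.$$
We compute $ba$ on the stalk at $x$.

We first show that
$$\mu^{-1}(x)\cap\operatorname{supp}E\subset V.\tag{$*$}$$
Let $\nu_{\mathfrak g}(y)$ and $\nu_{\mathfrak l}(y)$ be the algebraic multiplicities of the eigenvalue $0$ of $\operatorname{ad}y$ on $\mathfrak g$ and on $\mathfrak l$. For $y\in\mathfrak l$ we have $\nu_{\mathfrak l}(y)\le\nu_{\mathfrak g}(y)$, with equality exactly when $y\in\mathfrak l^\circ$. By the choice of $x$, the inequality $\nu_{\mathfrak l}(y)\ge\nu_{\mathfrak g}(x)$ holds on $Y\cap\mathfrak l^\circ$. It is a closed condition, so by Lemma 2 it holds on $\operatorname{supp}RF$.

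A point of $\mu^{-1}(x)$ is represented by a conjugate $x'\in\mathfrak p$ of $x$. Let $y$ be the projection of $x'$ to $\mathfrak l$. Then $\operatorname{ad}y$ and $\operatorname{ad}x'$ have the same characteristic polynomial on $\mathfrak g$. If the point lies in $\operatorname{supp}E$, then $y\in\operatorname{supp}RF$, so
$$\nu_{\mathfrak l}(y)\ge\nu_{\mathfrak g}(x)=\nu_{\mathfrak g}(y).$$
Thus $y\in\mathfrak l^\circ$, which proves $(*)$.

Put $n=n(L,M_x)$. By $(*)$, (2) and proper base change,
$$(\mu_*E)_x=\big((\mu|_V)_!(E|_V)\big)_x=F_x^{\oplus n}.$$
Under this identification, $a_x$ is the diagonal map. The map $b_x$ is the stalk of the counit $(\mu|_V)_!(\mu|_V)^!F\to F$ of an étale map, so it is summation. Hence $(ba)_x$ is multiplication by $n$, which is nonzero.

Since $F$ is simple, $ba$ is invertible. So $\mathbb TS$ is a summand of $IRF=\mathbb T(IRS)$, and $S$ is a summand of $IRS$. ∎

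It remains to find an $L$ to which Lemma 3 applies. Let $H=H_G$ be the product of the quasi-simple normal subgroups of $G$ that are not of type $A$. Call a Levi subgroup of $G$ *small* if it does not contain $H$. Small Levi subgroups are proper.

**Lemma 4.** *For every small Levi subgroup $M$ there is a small Levi subgroup $L$ with $\ell\nmid n(L,M)$.*

*Proof.* The group $M\cap H$ is a proper Levi subgroup of $H$, so $Z(M)\cap H$ contains a nontrivial torus. The set $\Sigma$ of elements of order $\ell$ in $Z(M)\cap H$ therefore has $\ell^r-1$ elements, for some $r\ge1$. This number is prime to $\ell$. So for some $t\in\Sigma$, the conjugacy class $t^G$ meets $\Sigma$ in a number of points prime to $\ell$.

Put $L=Z_G(t)$. We have $M\subset gLg^{-1}$ exactly when $gtg^{-1}\in Z_G(M)=Z(M)$. Since $H$ is normal, the number of such cosets $gL$ is $|t^G\cap\Sigma|$.

We check that $L$ is a small Levi subgroup. As $H$ has no factor of type $A$, only bad primes divide the order of the centre of its simply connected cover $\widetilde H$. So $t\notin Z(H)$, that is, $H\not\subset L$. For the same reason, $t$ has a unique lift $\tilde t\in\widetilde H$ of order $\ell$. Hence $Z_H(t)$ is the image of $Z_{\widetilde H}(\tilde t)$, which is connected by Steinberg's theorem [SS, II, §3]. Thus $L=Z_H(t)\,Z_G(H)^\circ$ is connected.

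Let $\Phi$ be the root system of $G$ for a maximal torus containing $t$. The roots of $L$ form the closed subsystem $\Psi=\{\alpha:\alpha(t)=1\}$. Since $\ell$ is good, $\mathbb Z\Phi/\mathbb Z\Psi$ has no $\ell$-torsion [SS, I, §4]. So if $\alpha\in\Phi\cap\mathbb Q\Psi$, then $\alpha(t)^m=1$ for some $m$ prime to $\ell$, and hence $\alpha(t)=1$. Thus $\Psi=\Phi\cap\mathbb Q\Psi$, and $L$ is a Levi subgroup. ∎

Call a simple object of $\mathcal P_G(\Bbbk)$ *$H$-cuspidal* if $R$ kills it whenever $L$ is small. By Lemma 2, ${}'R$ then kills it as well. Cuspidal objects are $H$-cuspidal.

**Proposition 5.**

* (a) *A simple object $S$ that is not $H$-cuspidal is a summand of $IRS$ for some small $L$.*
* (b) *If $L$ is small and $X\in\mathcal P_L(\Bbbk)$, then $IX$ has no $H$-cuspidal composition factor.*

*Proof.* (a) Suppose $S$ has nonzero restriction to the small Levi subgroup $L_0$. By Lemma 2, $Y$ meets $\operatorname{Ad}(G)\mathfrak l_0^\circ$, which is open by (2). Since $Y$ is irreducible, a general point $x\in Y$ lies in this open set, has $F_x\neq0$, and minimizes $\dim M_x$. By (2), $M_x$ lies in a conjugate of $L_0$, so it is small. Apply Lemma 4 to $M_x$, and then Lemma 3.

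(b) Let $C$ be $H$-cuspidal. By adjunction, there are no nonzero morphisms of any degree, in either direction, between $C$ and an object induced from a small Levi subgroup. By (a), it follows that
$$\operatorname{Ext}^1(C,S)=\operatorname{Ext}^1(S,C)=0$$
for every simple $S$ that is not $H$-cuspidal. Hence $IX=X_1\oplus X_2$, where all composition factors of $X_1$, and none of $X_2$, are $H$-cuspidal. But $\operatorname{Hom}(C,IX)=0$ for every $H$-cuspidal $C$, so $X_1=0$. ∎

## 4. Proof of Theorem 1

**Lemma 6.** *Let $B,B'\in\mathcal P_G(\mathbb K)$ be simple. Suppose that $dB$ and $dB'$ have $H$-cuspidal constituents with the same central character. Then $B$ and $B'$ lie in the same series, and the Levi subgroup of that series contains $H$.*

*Proof.* Let $(L,D)$ and $(L',D')$ be the cuspidal data of $B$ and $B'$. Every constituent of $dB$ is a constituent of $I_L^G(dD)$. So $L\supset H$ by Proposition 5(b), and likewise $L'\supset H$. The central characters of $B$ and $B'$ have the same reduction. They are therefore equal, because $\ell\nmid|Z(G)/Z(G)^\circ|$.

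To compare the two data, we may extend scalars to $\overline{\mathbb K}$ and pull back to the finite central cover
$$Z(G)^\circ\times\prod_i\mathrm{SL}_{n_i}\times\widetilde H\longrightarrow G.\tag{$\dagger$}$$
This pullback is fully faithful on perverse sheaves and commutes with $I$ and $R$. Each datum is now a product of data for the factors. In the factor $\widetilde H$, each is a cuspidal object of $\widetilde H$ itself. By (S4b), the two data are conjugate in every factor. ∎

*Proof of Theorem 1.* Let $S$ be a constituent of $dA$ that is a quotient of $I_M^GC$, and let $R$ be the right adjoint of $I_M^G$. By adjunction, $C$ is a subobject of $RS$. Since $R$ is exact and commutes with $d$, the object $C$ is a constituent of $d(RA)$. By (S4a), it is then a constituent of $dB$ for some simple summand $B$ of $RA$.

The cuspidal object $C$ is also a constituent of $d(\theta^{-1}C)$. Lemma 6, applied to the group $M$, shows that $B$ lies in the same series as $\theta^{-1}C$. So $B$ is a quotient of $I_L^MD$. By adjunction, $A$ is a quotient of $I_M^GB$, and hence of $I_M^GI_L^MD=I_L^GD$. ∎

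## 5. Complements

Nothing in this section is needed for Theorem 1.

### The description by the partial order

Theorem 4.2 of [AHJR] also characterizes $(L,D)$ in terms of an order on cuspidal data. By [L2, Proposition 6.5], that order can be defined as follows. We have $(L_1,C_1)\preceq(L_2,C_2)$ if:

* $Z(G)$ acts on $C_1$ and $C_2$ by the same character; and
* after conjugation, $L_1\subset L_2$ and the orbit of $C_2$ lies in the closure of the $L_2$-orbit induced from the orbit of $C_1$.

Data over $\mathbb K$ and over $\Bbbk$ are compared by means of $\theta$.

**Corollary 7.** *In Theorem 1, $(L,D)$ is the greatest cuspidal datum over $\mathbb K$ that is $\preceq(M,C)$.*

*Proof.* The object $\theta^{-1}C$ is a summand of $I_L^MD$, which is supported on the closure of the induced orbit [I, Corollary 2.15]. So $(L,D)\preceq(M,C)$.

Suppose that $(L',D')\preceq(M,C)$, conjugated as in the definition so that $L'\subset M$. Since $Z(G)\to Z(M)/Z(M)^\circ$ is onto, $Z(M)$ acts on $D$ and $D'$ by the same character. Pass to the cover $(\dagger)$ of $M$. In the factors $\mathrm{SL}_{n_i}$, the data $(L,D)$ and $(L',D')$ are conjugate by (S4b).

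By Lemma 6, $L$ contains the whole factor $\widetilde H_M$. So in that factor the orbit of $D$ equals the orbit of $C$, which lies in the closure of the orbit induced from $D'$. Hence $(L',D')\preceq(L,D)$. ∎

### Orthogonality and cleanness

Write $\operatorname{Hom}^\bullet$ for morphisms of all degrees in the equivariant derived category.

**Theorem 8.**

* (a) *If the simple objects $S,S'\in\mathcal P_G(\Bbbk)$ lie in different $0$-series, then $\operatorname{Hom}^\bullet(S,S')=0$. Thus $D^b_G(\mathcal N_G,\Bbbk)$ is the direct sum of the triangulated subcategories generated by the $0$-series.*
* (b) (Mautner's cleanness conjecture.) *If $D\in\mathcal P_G(\mathbb K)$ is cuspidal with support $\overline{\mathcal O}$, then $\theta D$ restricts to zero on $\overline{\mathcal O}\smallsetminus\mathcal O$.*

*Proof.* (a) Let $L$ be any Levi subgroup, and let $S_1$ be a composition factor of $RS$. Then $S_1$ is a constituent of $dB$ for a simple summand $B$ of $R(\theta^{-1}S)$. By Theorem 1 for $L$, the objects $B$ and $\theta^{-1}S_1$ have the same cuspidal datum. This is also a cuspidal datum of $\theta^{-1}S$, which is a quotient of $IB$. So the $0$-series of $S_1$ determines that of $S$. Consequently, no $0$-series of $L$ contains composition factors of both $RS$ and $RS'$.

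Now argue by induction on $\dim G$. By the preceding paragraph and the inductive hypothesis, $\operatorname{Hom}^\bullet(RS,RS')=0$ for all proper $L$.

If $S$ is not $H$-cuspidal, then Proposition 5(a) makes $\operatorname{Hom}^\bullet(S,S')$ a summand of
$$\operatorname{Hom}^\bullet(IRS,S')=\operatorname{Hom}^\bullet(RS,RS')=0.$$
If $S'$ is not $H$-cuspidal, then $\operatorname{Hom}^\bullet(S,S')$ is a summand of $\operatorname{Hom}^\bullet(S,IRS')=\operatorname{Hom}^\bullet({}'RS,RS')$. This vanishes because ${}'RS\cong RS$.

If both are $H$-cuspidal, their central characters differ by Lemma 6. Morphisms of every degree commute with the action of $Z(G)$, so they vanish.

(b) We deduce cleanness from orthogonality, as Lusztig and Rider–Russell do in characteristic zero (see [RR, Proposition 4.2]). The object $C=\theta D$ forms a $0$-series by itself. Let $i$ be the inclusion of $\overline{\mathcal O}\smallsetminus\mathcal O$. No perverse cohomology sheaf of $i_*i^*C$ has $C$ as a composition factor. By (a),
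$$\operatorname{Hom}(i^*C,i^*C)=\operatorname{Hom}(C,i_*i^*C)=0,$$
so $i^*C=0$. ∎

In particular, the hypothesis of [AHJR, Theorem 1.6] holds for every $G$ and every rather good $\ell$.
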